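\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title[Twisted $L^2$-Betti numbers]
{$L^2$-Betti numbers twisted by deformations of unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

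\begin{abstract}
L\"uck asked whether twisting with a finite-dimensional representation of a
group $G$ multiplies $L^2$-Betti numbers by the dimension. For every finitely
generated group $G$ we prove this at all points of each irreducible component of
$\Hom(G,\GL_n(\C))$ that contains a unitary representation, and for all
subquotients of these representations. So twisted $L^2$-Betti numbers have no
jump loci on such components. No approximation property of $G$ is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group and let $X$ be a free $G$-CW complex with finitely
many orbits of cells in each dimension. The boundary maps of $X$ are given by
matrices over the group ring $\C G$. Letting them act on powers of $\ell^2(G)$,
one obtains a complex of Hilbert modules. The von Neumann dimensions of its
reduced homology groups are the $L^2$-Betti numbers $b_p^{(2)}(X)$.

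Now let $\rho\colon G\to\GL(V)$ be a representation on a finite-dimensional
complex vector space. If every group element $g$ in the boundary matrices is
replaced by $\rho(g)\otimes g$, the result is again a complex. It defines the
twisted $L^2$-Betti numbers $b_p^{(2)}(X;V)$. When $\rho$ is unitary, the
substitution preserves adjoints and normalized traces, and therefore
\begin{equation}\label{luck}
b_p^{(2)}(X;V)=\dim V\cdot b_p^{(2)}(X)
\end{equation}
for all $p$. In his work on twisted $L^2$-torsion, L\"uck \cite{L2} asked
whether (\ref{luck}) is true for every $\rho$. This is now known as the twisting
conjecture. For a recent application see \cite{BGGS}.

L\"uck proved (\ref{luck}) for torsion-free elementary amenable groups, Kielak
and Sun \cite{KS} for locally indicable groups, and Boschheidgen and
Jaikin-Zapirain \cite{BJ} for sofic groups. The last proof uses finite models of
$G$ and reduction modulo primes. It is now known that there are non-sofic groups
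\cite{OA}, even hyperbolic ones \cite{ST}. So the general case requires an
argument that does without finite models.

We make no assumption on the structure of $G$, and study instead how
$b_p^{(2)}(X;V)$ depends on $\rho$. Ordinary twisted Betti numbers jump on
subvarieties of the representation variety, for instance at the roots of an
Alexander polynomial. The von Neumann rank also jumps in algebraic families of
matrices over $\C G$, since such matrices can have eigenvalues \cite{GZ}. We
show that neither effect occurs when a unitary representation is deformed,
however far the deformation leads from the unitary locus.

Suppose that $G$ is finitely generated, so that $\Hom(G,\GL_n(\C))$ is an affine
algebraic set. We say that a representation has {\it amenable closure} if the
closure of its image in the Lie group $\GL_n(\C)$ is an amenable locally compact
group. Unitary representations and representations with virtually solvable image
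have this property. We call $\rho$ {\it deformable} if some irreducible
component of $\Hom(G,\GL_n(\C))$ contains both $\rho$ and a representation with
amenable closure. Our main result is the following.

\begin{theo}\label{main}
Let $G$ be a finitely generated group and let $V$ be a subquotient of a
deformable representation of $G$. Then {\rm(\ref{luck})} holds for all $X$ and
all $p$. In particular, $\rho\mapsto b_p^{(2)}(X;\rho)$ is constant on every
irreducible component of $\Hom(G,\GL_n(\C))$ that contains a unitary
representation.
\end{theo}

The hypothesis is preserved by pull-back along any homomorphism, whatever its
kernel. This leads to explicit classes of representations that satisfy the
conjecture over every group.

\begin{theo}\label{examples}
Let $G$ be any group, $f\colon G\to\Gamma$ a homomorphism, and $V$ a
finite-dimensional representation of $\Gamma$. Then {\rm(\ref{luck})} holds for
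$f^*V$ in each of the following cases.
\begin{enumerate}
\item[(a)] $V$ is an arbitrary specialization of a representation of $\Gamma$
over $\C[q_1^{\pm1},\dots,q_d^{\pm1}]$ which has at least one unitary
specialization.
\item[(b)] $\Gamma$ is the fundamental group of a connected manifold and $V$ is
the holonomy of a connection $d+\omega$ on a trivial bundle, where $d\omega=0$
and $\omega\wedge\omega=0$.
\item[(c)] A finite index subgroup of $\Gamma$ is a retract of a finite index
subgroup of a right-angled Artin group, and $V$ is arbitrary.
\end{enumerate}
\end{theo}

Case (a) contains the Burau and Gassner representations of braid groups and the
Magnus representations of Torelli groups, at all values of the parameters. Case
(b) contains the monodromy of the Knizhnik--Zamolodchikov equations. Case (c)
contains all virtually compact special groups \cite{HW}, and hence all cubulated
hyperbolic groups \cite{Ag}.

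We do not prove the twisting conjecture in full. Rigid representations, such as
the standard representation of $\SL_3(\Z)$ pulled back to a product
$\SL_3(\Z)\times G_0$, are not covered by Theorem \ref{main}.

To explain the proof, consider a family $\rho_t\colon G\to\SL_n(\C)$ which is
polynomial in $t\in\C$, with $\rho_0$ unitary. The problem is to show that
twisting a matrix $A$ over $\C G$ with $\rho_\tau$ does not change its
normalized von Neumann rank. Reducing the family modulo $t^m$ gives a
representation with amenable closure, and a F{\o}lner argument shows that such a
twist preserves the rank. The reductions modulo $t^m$ and modulo $(t-\tau)^m$
can both be computed on polynomials of degree less than $m$. So their normalized
ranks differ by $O(\deg/m)$, where $\deg$ is the degree of the family. It
follows that twisting with $\rho_\tau$ never increases the rank.

The main difficulty is to exclude a drop at an exceptional value of $\tau$.
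Suppose that the rank drops by $\delta>0$. By the inequality just obtained, it
then drops by at least $\delta$ for every tensor product
$\rho_{t_1}\otimes\dots\otimes\rho_{t_m}$ in which some $t_i$ equals $\tau$. A
line parallel to the diagonal meets the hyperplanes $t_i=\tau$ in $m$ points.
Moving the line into the diagonal, we find a drop of at least $\delta$ for the
family $\rho_t^{\otimes m}$ modulo $(t-\tau)^m$. However, because
$\det\rho_t=1$, the orders of the zeros and poles at infinity in the $m$ factors
cancel on average. The effective degree of $\rho_t^{\otimes m}$ is therefore
only $O(\sqrt m)$. The comparison with $t=0$ now gives $\delta=O(1/\sqrt m)$ for
all $m$, which is a contradiction.

Several ingredients have precedents. The F{\o}lner argument is that of Cheeger
and Gromov \cite{CG} and Elek \cite{El}, carried out in a locally compact group.
Polynomials of bounded degree serve as F{\o}lner spaces in Jaikin-Zapirain's
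natural extension of rank functions \cite{Ja}. The law of large numbers in
tensor powers is used by Faltings and W\"ustholz \cite{FW} in diophantine
approximation, and colliding evaluation points occur in the fusion products of
Feigin and Loktev \cite{FL}.

Section \ref{ranks} translates the problem into a statement about ranks, and
section \ref{amenable} treats representations with amenable closure. In section
\ref{curves} we compare the reductions of a family modulo different divisors.
The argument with tensor powers is given in section \ref{powers}. Theorem
\ref{main} is proved in section \ref{subquot} and Theorem \ref{examples} in
section \ref{holom}.

\section{Twisted ranks}\label{ranks}

Let $\cN(G)$ be the group von Neumann algebra. Its trace $\tr_G$ is extended to
square matrices by summing over the diagonal. For a matrix $B$ over $\cN(G)$,
acting on columns, let $\rk B$ be the trace of the projection onto the closure
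of its image. We use the following standard properties (see \cite[Chapt. 1]{L1}).
\begin{enumerate}
\item[(R1)] We have $\rk(BB')\le\min(\rk B,\rk B')$. Deleting a row or a column
lowers the rank by at most $1$.
\item[(R2)] The rank of a block triangular matrix is at least the sum of the
ranks of its diagonal blocks. Equality holds for block diagonal matrices.
\item[(R3)] The rank is unchanged by induction from a subgroup. Restriction to a
subgroup of finite index multiplies it by the index.
\item[(R4)] The rank is lower semicontinuous in the operator norm.
\end{enumerate}
The last property follows from
$\rk B=\sup_{\eta>0}\tr_G\bigl(B^*B(B^*B+\eta)^{-1}\bigr)$.

Adding zero rows or columns does not affect ranks, so it is enough to consider
square matrices over $\C G$. We write them as
\begin{equation}\label{matrix}
A=\sum_{g\in S}a_g\otimes g,\qquad a_g\in M_k(\C),
\end{equation}
where $S\subset G$ is a finite set containing the identity. Representations of
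$G$ over $\C$ are non-zero and finite-dimensional unless we say otherwise. For
$\rho\colon G\to\GL(V)$ put
\[
A_V=\sum_{g\in S}a_g\otimes\rho(g)\otimes g,\qquad
r(A,V)=\frac{\rk A_V}{\dim V}.
\]
We also write $r(A,\rho)$. Since $(A_V)_W=A_{V\otimes W}$, we have
\begin{equation}\label{tensor}
r(A,V\otimes W)=\frac{r(A_V,W)}{\dim V}.
\end{equation}
If $W'\subset W$ is a subrepresentation, then (R1) gives
\begin{equation}\label{codim}
0\le\rk A_W-\rk A_{W'}\le k\dim(W/W').
\end{equation}

We call $V$ {\it neutral} if $r(A,V)=\rk A$ for every matrix $A$ over $\C G$.

\begin{lem}\label{formal}
\begin{enumerate}
\item[(a)] If $V$ is neutral, then {\rm(\ref{luck})} holds for all $X$ and $p$.
\item[(b)] If $W$ is neutral, then $r(A,V\otimes W)=r(A,V)$ for all $A$ and $V$.
Direct sums and tensor products of neutral representations are neutral.
\item[(c)] $V$ is neutral if its restrictions to all finitely generated
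subgroups are neutral, or if its restriction to one subgroup of finite index is
neutral.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c_p$ be the number of orbits of $p$-cells of $X$ and let $\partial_p$ be
the $p$-th boundary matrix. Then
\[
b_p^{(2)}(X;V)=\dim V\cdot\bigl(c_p-r(\partial_p,V)-r(\partial_{p+1},V)\bigr),
\]
which proves (a). Part (b) follows from (\ref{tensor}) and (R2). The first
statement of (c) follows from (R3), because $S$ is finite.

For the second statement let $x_1,\dots,x_d$ represent the left cosets of a
subgroup $G'$. If $gx_j=x_ih$ with $h\in G'$, then the restriction of $g$ to
$G'$ has the entry $h$ at the place $(i,j)$. The restriction of
$\rho(g)\otimes g$ has there the entry
$\rho(x_i)\rho(h)\rho(x_j)^{-1}\otimes h$. Hence twisting commutes with
restriction up to conjugation by $\diag(\rho(x_1),\dots,\rho(x_d))$, and (R3)
applies.
\end{proof}

\noindent
{\bf Remark.} Depending on the conventions for left and right modules, the
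twisted complex is defined with $V$ or with its dual. The hypothesis of Theorem
\ref{main} is invariant under duality, so this makes no difference.
\hfill$\square$

\section{Representations with amenable closure}\label{amenable}

A representation of a locally compact group $H$ becomes trivial over the
$H$-space $H$. The trivialization is unbounded, but a matrix of finite support
can be cut down to a compact subset of $H$. If $H$ is amenable, the error caused
by the cut can be made small.

\begin{prop}\label{folner}
Let $H$ be a second countable, locally compact, amenable group, let
$f\colon G\to H$ be a homomorphism, and let $\pi\colon H\to\GL(V)$ be a
continuous representation. Then $\pi\circ f$ is neutral. In particular, every
representation with amenable closure is neutral.
\end{prop}
\begin{proof}
By Lemma \ref{formal} we may assume that $G$ is countable. Let $G$ act on $H$ by
left translation through $f$. This action preserves the left Haar measure
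$|\cdot|$. The crossed product $L^\infty(H)\rtimes G$ contains $\cN(G)$ as a
von Neumann subalgebra and has a canonical normal semifinite trace $\Tr$. For a
compact set $F\subset H$, let $p_F$ be its characteristic function, regarded as
a projection in the crossed product or as a scalar matrix over it. Then
\[
\Tr(p_Fxp_F)=|F|\,\tr_G(x)
\]
for every square matrix $x$ over $\cN(G)$.

Let $B$ be an $l\times l$ matrix over $\C G$ with support in $S$, and put
$F'=f(S)F$. Then $Bp_F=p_{F'}Bp_F$. Let $e$ be the range projection of $Bp_F$
and put $R(B,F)=\Tr e$. We claim that
\begin{equation}\label{sandwich}
|F|\rk B\le R(B,F)\le|F'|\rk B.
\end{equation}
Let $Q$ and $P$ be the range projection and the kernel projection of $B$. Both
are matrices over $\cN(G)$. Since $e\le Q$ and $e\le p_{F'}$, we have
$e\le p_{F'}Qp_{F'}$. This gives the upper bound. Let $e'\le p_F$ be the support
projection of $Bp_F$. It is equivalent to $e$, so it has the same trace. From
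$B(p_F-e')=0$ we get $p_F-e'\le p_FPp_F$. Hence
\[
l|F|-R(B,F)\le|F|\,(l-\rk B),
\]
which is the lower bound.

Define $T_F\in L^\infty(H)\otimes\End(V)$ by $T_F(h)=\pi(h)$ for $h\in F$, and
by $T_F(h)=0$ otherwise. Since $F$ is compact, $T_F$ is invertible in the corner
defined by $p_F$. The identity $\pi(f(g)h)=\pi(f(g))\pi(h)$ gives
\[
T_{F'}\,(A\otimes 1_V)\,p_F=A_V\,p_F\,T_F
\]
for $A$ as in (\ref{matrix}). It follows that $R(A_V,F)=\dim V\cdot R(A,F)$.
Applying (\ref{sandwich}) to $A$ and to $A_V$, we obtain, for $|F|>0$,
\[
\frac{|F|}{|F'|}\rk A\le r(A,V)\le\frac{|F'|}{|F|}\rk A.
\]
By the F{\o}lner condition \cite[Chapt. 4]{Pa}, the set $F$ can be chosen so
that $|F'|/|F|$ is arbitrarily close to $1$.
\end{proof}

\section{Families over a curve}\label{curves}

Let $C$ be a smooth connected affine curve over $\C$, with coordinate ring
$\cO(C)$. Let $\overline C$ be its smooth completion, $\gamma$ the genus of
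$\overline C$, and $C_\infty=\overline C\setminus C$. This is a finite non-empty
set. For $p\in C_\infty$ let $\cO_p$ be the local ring of $\overline C$ at $p$,
and let $z_p$ be a uniformizer.

Let $W$ be a finite-dimensional complex vector space. By a {\it family} on $W$
we mean a homomorphism $\sigma$ from $G$ to the group of $\cO(C)$-linear
automorphisms of $W\otimes\cO(C)$. An effective divisor $D$ on $C$, with ideal
$I_D$, gives a representation $\sigma_D$ of $G$ on
\[
W_D=W\otimes\bigl(\cO(C)/I_D\bigr),\qquad \dim W_D=\deg D\cdot\dim W.
\]
For a point $t\in C$, the representation $\sigma_t$ is the member of the family
at $t$. We measure the poles of $\sigma(g)$ by the number
\[
\deg\sigma(g)=\sum_{p\in C_\infty}
\dim_\C\frac{\Lambda_p+\sigma(g)\Lambda_p}{\Lambda_p},
\qquad\Lambda_p=W\otimes\cO_p.
\]

\begin{prop}\label{moving}
Let $\sigma$ be a family on $W$, and let $D$ and $D'$ be effective divisors on
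$C$ of the same degree $m\ge1$. For $A$ as in {\rm(\ref{matrix})} we have
\begin{equation}\label{move}
\bigl|r(A,\sigma_D)-r(A,\sigma_{D'})\bigr|\le
\frac km\Bigl(\gamma+\sum_{g\in S}\frac{\deg\sigma(g)}{\dim W}\Bigr).
\end{equation}
\end{prop}
\begin{proof}
Put $w=\dim W$ and $\Delta=\sum_{g\in S}\deg\sigma(g)$. Fix $p_0\in C_\infty$.
Let $n_{p_0}=m-1$, and let $n_p=0$ for the other points of $C_\infty$. Put
\[
E=\bigl\{u\in W\otimes\cO(C)\colon u\in z_p^{-n_p}\Lambda_p
\text{ for all }p\in C_\infty\bigr\},\qquad
E'=\sum_{g\in S}\sigma(g)E.
\]
Then $E\subset E'\subset W\otimes\cO(C)$. By the Riemann--Roch theorem,
$\dim E\ge w(m-\gamma)$. The space $(E+\sigma(g)E)/E$ embeds into
\[
\bigoplus_{p\in C_\infty}
z_p^{-n_p}\bigl(\Lambda_p+\sigma(g)\Lambda_p\bigr)\big/z_p^{-n_p}\Lambda_p.
\]
Hence $\dim(E'/E)\le\Delta$. Regard $\sigma(g)$, for $g\in S$, as a linear map
$E\to E'$, and form the matrix
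\[
T=\sum_{g\in S}a_g\otimes\sigma(g)\otimes g
\]
over $\C G$. It depends on $m$, but not on $D$.

Let $\pi_D\colon E'\to W_D$ be the reduction modulo $I_D$. A non-zero function
on $\overline C$ with at most $m-1$ poles cannot vanish on $D$. Therefore
$\pi_D|_E$ is injective. Its cokernel has dimension at most $w\gamma$, and the
kernel of $\pi_D$ has dimension at most $\Delta$. Tensoring these maps with the
identity of $\C^k$, we have
\[
A_{W_D}\circ\pi_D|_E=\pi_D\circ T.
\]
By (R1), the rank of this matrix lies between $\rk A_{W_D}-kw\gamma$ and
$\rk A_{W_D}$. It also lies between $\rk T-k\Delta$ and $\rk T$. Thus
\[
\rk T-k\Delta\le\rk A_{W_D}\le\rk T+kw\gamma.
\]
The same bounds hold for $D'$. Subtracting and dividing by $mw$ gives
(\ref{move}).
\end{proof}

We call $t_0\in C$ an {\it amenable point} of $\sigma$ if $\sigma_{t_0}$ has
amenable closure. The closure of a continuous homomorphic image of an amenable
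group is amenable. So $t_0$ remains an amenable point when $\sigma$ is composed
with a rational representation, for example a tensor power.

\begin{lem}\label{jets}
If $t_0$ is an amenable point of $\sigma$, then $\sigma_{mt_0}$ is neutral for
every $m\ge1$.
\end{lem}
\begin{proof}
Let $w=\dim W$ and identify $\cO(C)/I_{mt_0}$ with $\C[s]/(s^m)$. The kernel of
the reduction map
\[
\GL_w\bigl(\C[s]/(s^m)\bigr)\to\GL_w(\C)
\]
is a nilpotent Lie group. Hence the preimage $H$ of the closure of
$\sigma_{t_0}(G)$ is amenable. Since $\sigma_{mt_0}$ takes its values in $H$,
Proposition \ref{folner} applies.
\end{proof}

\begin{prop}\label{upper}
Suppose that $\sigma$ has an amenable point. Then for every $t\in C$, every
representation $V$ of $G$ and every matrix $A$ we have
\[
r(A,V\otimes\sigma_t)\le r(A,V).
\]
\end{prop}
\begin{proof}
By (\ref{tensor}) we may replace $A$ by $A_V$ and take $V=\C$ trivial. The
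representation $\sigma_{mt}$ has a filtration whose $m$ quotients are all
isomorphic to $\sigma_t$. So (R2) gives $r(A,\sigma_t)\le r(A,\sigma_{mt})$. Let
$t_0$ be an amenable point. By Proposition \ref{moving} and Lemma \ref{jets},
\[
r(A,\sigma_{mt})\le r(A,\sigma_{mt_0})+O(1/m)=\rk A+O(1/m).
\]
Now let $m\to\infty$.
\end{proof}

\section{Tensor powers}\label{powers}

In this section $\rho\colon G\to\SL_n(\cO(C))$ is a family of determinant one
with an amenable point $t_0$. We write $\rho^{\otimes m}$ for its $m$-th tensor
power over $\cO(C)$. This is a family on a space of dimension $n^m$. We first
estimate its poles.

\begin{lem}\label{clt}
For every $g\in G$ there is a constant $c(g)$ such that
\[
\deg\rho^{\otimes m}(g)\le c(g)\,n^m\sqrt m
\qquad\text{for all }m\ge1.
\]
\end{lem}
\begin{proof}
Fix $p\in C_\infty$. By the elementary divisor theorem,
\[
\rho(g)=h_1\diag(z_p^{e_1},\dots,z_p^{e_n})\,h_2
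\]
with $h_1,h_2\in\GL_n(\cO_p)$ and $e_i\in\Z$. Since $\det\rho(g)=1$, we have
$e_1+\dots+e_n=0$. The matrices $h_1^{\otimes m}$ and $h_2^{\otimes m}$ preserve
the lattice $\Lambda_p$ of the tensor power. So the contribution of $p$ to
$\deg\rho^{\otimes m}(g)$ is
\[
\sum_{1\le i_1,\dots,i_m\le n}\max\bigl(0,-(e_{i_1}+\dots+e_{i_m})\bigr).
\]
In the sum of the squares, the mixed terms vanish because $\sum_ie_i=0$. Thus
\[
\sum_{1\le i_1,\dots,i_m\le n}(e_{i_1}+\dots+e_{i_m})^2
=m\,n^{m-1}\sum_ie_i^2.
\]
By the Cauchy--Schwarz inequality the contribution of $p$ is at most
$n^m\sqrt m\,\max_i|e_i|$. Summing over the finite set $C_\infty$ proves the
lemma.
\end{proof}

The next lemma shows that a loss of rank at one point $\tau$ persists in
$\rho^{\otimes m}$ to order $m$.

\begin{lem}\label{collision}
For every $\tau\in C$, every $m\ge1$ and every matrix $A$ we have
\[
r\bigl(A,(\rho^{\otimes m})_{m\tau}\bigr)\le r(A,\rho_\tau).
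\]
\end{lem}
\begin{proof}
Choose a holomorphic coordinate $s$ which identifies a neighborhood of $\tau$
with the unit disc and sends $\tau$ to $0$. Denote the member of the family at
the point with coordinate $s$ by $\rho[s]$, so that $\rho[0]=\rho_\tau$. For
$|\varepsilon|<1/(4m)$ and $|s|<3/4$ put
\[
\theta_\varepsilon[s]=\rho[s-\varepsilon]\otimes\rho[s-2\varepsilon]
\otimes\dots\otimes\rho[s-m\varepsilon],\qquad
Q_\varepsilon(s)=\prod_{j=1}^m(s-j\varepsilon).
\]
Reducing the holomorphic family $\theta_\varepsilon$ modulo $Q_\varepsilon$, we
get a representation $M_\varepsilon$ of $G$ on
$(\C^n)^{\otimes m}\otimes\C[s]/(Q_\varepsilon)$. Use the basis
$1,s,\dots,s^{m-1}$ in the last factor, and let $J_\varepsilon$ be the companion
matrix of $Q_\varepsilon$. Then $g$ acts by
\[
\frac1{2\pi i}\int_{|\zeta|=1/2}
\theta_\varepsilon[\zeta](g)\otimes(\zeta-J_\varepsilon)^{-1}\,d\zeta.
\]
This matrix is continuous in $\varepsilon$. Moreover
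$M_0\cong(\rho^{\otimes m})_{m\tau}$. By (R4) it is therefore enough to show
that $r(A,M_\varepsilon)\le r(A,\rho_\tau)$ for $\varepsilon\ne0$.

For $\varepsilon\ne0$ the zeros of $Q_\varepsilon$ are simple, and the Chinese
remainder theorem gives
\[
M_\varepsilon\cong\bigoplus_{j=1}^m\ \bigotimes_{l=1}^m\rho[(j-l)\varepsilon].
\]
In the $j$-th summand, the factor with $l=j$ is $\rho_\tau$. The other $m-1$
factors are members of the family $\rho$. Applying Proposition \ref{upper} once
for each of them, we see that the normalized rank of every summand is at most
$r(A,\rho_\tau)$. By (R2) the same holds for $M_\varepsilon$.
\end{proof}

\begin{prop}\label{family}
Let $\rho\colon G\to\SL_n(\cO(C))$ be a family with an amenable point. Then
$\rho_\tau$ is neutral for every $\tau\in C$.
\end{prop}
\begin{proof}
Let $A$ be as in (\ref{matrix}), and put $c=\sum_{g\in S}c(g)$. We apply
Proposition \ref{moving} to the family $\rho^{\otimes m}$ and the divisors
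$m\tau$ and $mt_0$. By Lemma \ref{jets}, $(\rho^{\otimes m})_{mt_0}$ is neutral.
Together with Lemmas \ref{collision} and \ref{clt} this gives
\[
r(A,\rho_\tau)\ge r\bigl(A,(\rho^{\otimes m})_{m\tau}\bigr)
\ge\rk A-\frac{k(\gamma+c\sqrt m)}m.
\]
Letting $m\to\infty$, we get $r(A,\rho_\tau)\ge\rk A$. The opposite inequality
is contained in Proposition \ref{upper}.
\end{proof}

\section{Subquotients}\label{subquot}

The neutrality of a single representation says nothing directly about its
summands, because their ranks could change in opposite directions. We therefore
use all rational representations of $\SL_n(\C)$ at once.

\begin{prop}\label{tannaka}
Let $L=\SL_n(\C)$ and let $\rho\colon G\to L$ be a homomorphism. Suppose that
every rational representation of $L$ is neutral as a representation of $G$. Then
every subquotient of the $G$-module $\C^n$ is neutral.
\end{prop}
\begin{proof}
Let $U_2\subsetneq U_1\subset\C^n$ be $G$-submodules and put $j=\dim U_2$. The
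exterior product identifies
\[
U=(U_1/U_2)\otimes\Lambda^jU_2
\]
with a $G$-submodule of the $L$-module $W=\Lambda^{j+1}\C^n$. One-dimensional
representations are neutral by Proposition \ref{folner}. So by Lemma
\ref{formal} it suffices to show that $U$ is neutral.

Let $L$ act on its coordinate ring $\cO(L)$ by $(h\varphi)(x)=\varphi(h^{-1}x)$.
Let $F_N\subset\cO(L)$ be the space of polynomials of degree at most $N$ in the
entries of $x^{-1}$. It is a rational representation of $L$, and hence it is
neutral. For large $N$, its dimension is a polynomial in $N$. Therefore
\begin{equation}\label{hilbert}
\lim_{N\to\infty}\frac{\dim F_{N+j+1}}{\dim F_N}=1.
\end{equation}

Put $u=\dim U$, and choose $\xi_1,\dots,\xi_u\in W^*$ whose restrictions to $U$
are linearly independent. Define an $\cO(L)$-linear map
\[
\Psi\colon U\otimes\cO(L)\to\cO(L)^u,\qquad
\Psi(v\otimes\varphi)(x)=\bigl(\xi_i(x^{-1}v)\,\varphi(x)\bigr)_{i=1}^u.
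\]
It is $G$-equivariant, since $x^{-1}hv=(h^{-1}x)^{-1}v$ for $h\in L$. Its
determinant does not vanish at $x=1$, and $\cO(L)$ is a domain. Hence $\Psi$ is
injective. The functions $x\mapsto\xi_i(x^{-1}v)$ belong to $F_{j+1}$. So $\Psi$
embeds $U\otimes F_N$ into the neutral representation $F_{N+j+1}^{\,u}$.

By Lemma \ref{formal} we have $r(A,U\otimes F_N)=r(A,U)$. Thus (\ref{codim}),
divided by $u$, becomes
\[
0\le\dim F_{N+j+1}\cdot\rk A-\dim F_N\cdot r(A,U)
\le k\bigl(\dim F_{N+j+1}-\dim F_N\bigr).
\]
Dividing by $\dim F_N$ and using (\ref{hilbert}), we obtain $r(A,U)=\rk A$.
\end{proof}

\begin{prop}\label{neutral}
Let $G$ be finitely generated. Then every subquotient of a deformable
representation of $G$ is neutral.
\end{prop}
\begin{proof}
Let $Z$ be an irreducible component of $\Hom(G,\GL_n(\C))$ which contains the
given representation and a representation with amenable closure. Any two points
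of an irreducible variety of positive dimension lie on an irreducible curve
\cite[\S6]{Mu}. Let $C$ be the normalization of such a curve in $Z$ through our
two points. We obtain a family $\sigma\colon G\to\GL_n(\cO(C))$ with an amenable
point, and a point $\tau\in C$ such that $\sigma_\tau$ is the given
representation. If the two points coincide, we take a constant family instead.

Put
\[
\rho=\sigma\oplus(\det\sigma)^{-1}\colon G\to\SL_{n+1}(\cO(C)).
\]
This family also has an amenable point. Let $\phi$ be a rational representation
of $\SL_{n+1}(\C)$. Then $\det\phi=1$, because this group is perfect. So
Proposition \ref{family} applies to the family $\phi\circ\rho$, and
$\phi\circ\rho_\tau$ is neutral. By Proposition \ref{tannaka} all subquotients
of $\rho_\tau$ are neutral. They include all subquotients of $\sigma_\tau$.
\end{proof}

Together with Lemma \ref{formal}(a), this proves Theorem \ref{main}.

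\section{Holomorphic families}\label{holom}

In applications a deformation is often given by transcendental functions, and
$G$ need not be finitely generated. The following form of the result covers this
situation.

\begin{prop}\label{holfam}
Let $G$ be any group and let $Y$ be a connected complex manifold. Let
$\rho_y\colon G\to\GL_n(\C)$, $y\in Y$, be representations such that $\rho_y(g)$
is holomorphic in $y$ for every $g\in G$. If one $\rho_y$ has amenable closure,
then all subquotients of all $\rho_y$ are neutral.
\end{prop}
\begin{proof}
Closed subgroups of amenable groups are amenable. So by Lemma \ref{formal}(c) we
may assume that $G$ is finitely generated. The holomorphic functions on $Y$ form
a domain. Hence the Zariski closure of the image of $Y$ in $\Hom(G,\GL_n(\C))$
is irreducible, and every $\rho_y$ is deformable. Now apply Proposition
\ref{neutral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
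By Lemma \ref{formal}(a) it suffices to show that $f^*V$ is neutral. In case (a)
we pull the given family back to $G$ and apply Proposition \ref{holfam} with
$Y=(\C^*)^d$.

In case (b) the connection $d+y\omega$ has curvature
$y\,d\omega+y^2\omega\wedge\omega=0$ for every $y\in\C$. Its holonomy depends
holomorphically on $y$. It is trivial for $y=0$ and equals $V$ for $y=1$. So
Proposition \ref{holfam} applies with $Y=\C$.

In case (c), let $\Gamma'\subset\Gamma$ and $R'\subset R$ be the subgroups of
finite index, where $R$ is a right-angled Artin group and $\Gamma'\subset R'$.
Let $q\colon R'\to\Gamma'$ be the retraction. Put $\sigma=\Ind_{R'}^Rq^*V$. The
restriction of $\sigma$ to $\Gamma'$ contains $V|_{\Gamma'}$ as a direct
summand. For each standard generator $v$ of $R$, choose a logarithm $X_v$ of
$\sigma(v)$ which is a polynomial in $\sigma(v)$. If two generators commute,
then so do their logarithms. Hence
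\[
\sigma_y(v)=\exp(yX_v),\qquad y\in\C,
\]
defines a holomorphic family of representations of $R$, with $\sigma_0$ trivial
and $\sigma_1=\sigma$. Pull this family back to $G'=f^{-1}(\Gamma')$. By
Proposition \ref{holfam}, the restriction of $f^*V$ to $G'$ is neutral. Since
$G'$ has finite index in $G$, Lemma \ref{formal}(c) completes the proof.
\end{proof}

The method needs a deformation. If $\Gamma$ has property (T), then its
representations with amenable closure are unitarizable and locally rigid. So
families of representations of $\Gamma$ give nothing beyond the unitary case.
For a non-unitarizable representation of such a group, pulled back to an
arbitrary non-sofic group $G$, our argument does not decide whether (\ref{luck})
holds.

\begin{thebibliography}{BGGS}

\bibitem[Ag]{Ag} I. Agol, {\it The virtual Haken conjecture}, with an appendix
by I. Agol, D. Groves and J. Manning, Doc. Math. {\bf 18} (2013), 1045--1087.

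\bibitem[BGGS]{BGGS} U. Bader, M. Glasner, Y. Gorfine and R. Sauer, {\it On the
unitary cohomology of semisimple groups}, arXiv:2609.08652.

\bibitem[BJ]{BJ} J. Boschheidgen and A. Jaikin-Zapirain, {\it Twisted
$L^2$-Betti numbers of sofic groups}, arXiv preprint, 2022.

\bibitem[CG]{CG} J. Cheeger and M. Gromov, {\it $L_2$-cohomology and group
cohomology}, Topology {\bf 25} (1986), 189--215.

\bibitem[El]{El} G. Elek, {\it The rank of finitely generated modules over group
algebras}, Proc. Amer. Math. Soc. {\bf 131} (2003), 3477--3485.

\bibitem[FW]{FW} G. Faltings and G. W\"ustholz, {\it Diophantine approximations
on projective spaces}, Invent. Math. {\bf 116} (1994), 109--138.

\bibitem[FL]{FL} B. Feigin and S. Loktev, {\it On generalized Kostka polynomials
and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2 {\bf 194}
(1999), 61--79.

\bibitem[GZ]{GZ} R. Grigorchuk and A. \.Zuk, {\it The lamplighter group as a
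group generated by a 2-state automaton, and its spectrum}, Geom. Dedicata
{\bf 87} (2001), 209--244.

\bibitem[HW]{HW} F. Haglund and D. Wise, {\it Special cube complexes}, Geom.
Funct. Anal. {\bf 17} (2008), 1551--1620.

\bibitem[Ja]{Ja} A. Jaikin-Zapirain, {\it The base change in the Atiyah and the
L\"uck approximation conjectures}, Geom. Funct. Anal. {\bf 29} (2019), 464--538.

\bibitem[KS]{KS} D. Kielak and B. Sun, {\it Agrarian and $\ell^2$-Betti numbers
of locally indicable groups, with a twist}, Math. Ann. {\bf 390} (2024).

\bibitem[L1]{L1} W. L\"uck, {\it $L^2$-Invariants: Theory and Applications to
Geometry and $K$-Theory}, Springer, Berlin, 2002.

\bibitem[L2]{L2} W. L\"uck, {\it Twisting $L^2$-invariants with
finite-dimensional representations}, J. Topol. Anal. {\bf 10} (2018), 723--816.

\bibitem[Mu]{Mu} D. Mumford, {\it Abelian Varieties}, Oxford University Press,
London, 1970.

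\bibitem[OA]{OA} OpenAI, {\it A counterexample to the soficity conjecture}, in:
Ten Advances in Mathematics and Theoretical Computer Science, Chapter 3, 2026.

\bibitem[Pa]{Pa} A. Paterson, {\it Amenability}, Math. Surveys Monogr. {\bf 29},
Amer. Math. Soc., Providence, 1988.

\bibitem[ST]{ST} H. Sandhu and A. Thom, {\it An example of a non-sofic
hyperbolic group}, arXiv:2610.24836.

\end{thebibliography}

\end{document}
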